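\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,dsfont}
\usepackage{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corA}[theorem]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{construction}[lem]{Construction}
\newtheorem{nrem}[lem]{}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\1}{\mathds{1}}
\newcommand{\ot}{\otimes}
\newcommand{\cC}{\mathtt{C}}
\newcommand{\cD}{\mathtt{D}}
\newcommand{\cK}{\mathtt{K}}
\newcommand{\cP}{\mathtt{P}}
\newcommand{\cS}{\mathtt{S}}
\newcommand{\cU}{\mathtt{U}}
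\newcommand{\Spc}{\mathtt{Spc}}
\newcommand{\Catit}{\mathtt{Cat}_\infty^\ot}
\newcommand{\Sc}{\mathit{Sc}}
\newcommand{\Efd}{\mathcal{E}^{\mathrm{fd}}}
\newcommand{\Afd}{\mathcal{A}^{\mathrm{fd}}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\inj}{\mathrm{inj}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator*{\colim}{colim}

\title{The space of traces without the cobordism hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Steinebrunner determined the moduli space of tracelike transformations of symmetric
monoidal $\infty$-categories, assuming the one-dimensional cobordism hypothesis with
singularities. We give a short unconditional proof of his theorem, which uses
neither a bordism category nor any form of the cobordism hypothesis.
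The universal endomorphism of a dualisable object is constructed by adjoining
morphisms to a combinatorial $1$-category and then inverting two idempotents.
The second step does not affect maps out of the unit, so the scalars can be read
off from the first: they form the classifying space of a category of necklaces.
\end{abstract}

\section{Introduction}

An endomorphism $f$ of a dualisable object $x$ in a symmetric monoidal category has a
trace
\[
  \Tr(f):\ \1 \xrightarrow{c} x\ot y \xrightarrow{f\ot\id} x\ot y \cong y\ot x
  \xrightarrow{e} \1 ,
\]
where $y$ is the dual of $x$, with evaluation $e$ and coevaluation $c$.
Like the trace itself, the products
$\Theta^{k_1,\dots,k_n}(f)=\Tr(f^{k_1})\circ\dots\circ\Tr(f^{k_n})$
are invariant under conjugation and preserved by symmetric monoidal functors.
In \cite{Ste21} Steinebrunner classifies all operations with these two properties,
together with their homotopy coherent refinements.
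The purpose of this paper is to give a direct proof of that classification.

\subsection*{Tracelike transformations}

For a symmetric monoidal $\infty$-category $\cC$ let $\Sc(\cC)=\hom_\cC(\1,\1)$ be
its space of scalars. Let $\Efd(\cC)$ be the space of pairs $(x,f)$ with $x$ dualisable
and $f:x\to x$, and let $\Afd(\cC)\subset\Efd(\cC)$ consist of the components on which
$f$ is invertible. These define three functors $\Catit\to\Spc$.

\begin{defn}[\cite{Ste21}]
The spaces of \emph{tracelike transformations} and of \emph{restricted tracelike
transformations} are
\[
  \TT_\infty=\operatorname{Nat}(\Efd,\Sc)
  \quad\text{and}\quad
  \TT^r_\infty=\operatorname{Nat}(\Afd,\Sc).
\]
Their $1$-categorical versions are the sets
$\TT=\operatorname{Nat}(\pi_0\Efd,\Sc)$ and $\TT^r=\operatorname{Nat}(\pi_0\Afd,\Sc)$,
where the functors are now taken on symmetric monoidal $1$-categories and isomorphism
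classes of symmetric monoidal functors.
\end{defn}

One can restrict a transformation to automorphisms or to $1$-categories, and this gives
the left face of the cube below. Write $\Free(X)=\coprod_{n\ge0}X^n_{h\Sigma_n}$ for the
underlying space of the free $E_\infty$-algebra on $X$. We regard $\IN[t]$ and
$\IN[t^{\pm1}]$ as the free commutative monoids on the powers of $t$.

\begin{theorem}[{\cite[Theorem A]{Ste21}}, see \S\ref{sec:proof}]\label{thm:A}
There are horizontal equivalences that make the following cube commute:
\[
\begin{tikzcd}[row sep=small, column sep=tiny]
  \TT_\infty \ar[dd] \ar[rr,"\simeq"] \ar[rd] & &
  \Free\big(BS^1\amalg\coprod_{k\ge1}B\IZ/k\big) \ar[dd] \ar[rd] & \\
  & \TT^r_\infty \ar[dd] \ar[rr,"\simeq",near start] & &
  \Free\big((S^1\times BS^1)\amalg\coprod_{k\ne0}B\IZ/k\big) \ar[dd] \\
  \TT \ar[rr,"\cong",near end] \ar[rd] & & \IN[t] \ar[rd] & \\
  & \TT^r \ar[rr,"\cong"] & & \IN[t^{\pm1}]
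\end{tikzcd}
\]
The vertical maps are bijective on connected components. The two lower horizontal
maps are isomorphisms of monoids and send $\Theta^{k_1,\dots,k_n}$ to
$t^{k_1}+\dots+t^{k_n}$. The map between the two free algebras is induced by
$\{1\}\times BS^1\subset S^1\times BS^1$ and the identities of $B\IZ/k$ for $k\ge1$.
\end{theorem}

The component that belongs to $t^1$ is $B\IZ/1$, which is a point. So we also obtain
the uniqueness of the trace, which in the restricted case is due to To\"en and Vezzosi.

\begin{corA}[\cite{TV15,Ste21}]
The fibres of $\TT_\infty\to\TT$ and of $\TT^r_\infty\to\TT^r$ over $\Tr$ are contractible.
\end{corA}

\subsection*{The idea of the proof}

By the Yoneda lemma we need the scalars of the categories that corepresent $\Efd$ and
$\Afd$. Let $M=\IN$ in the first case and $M=\IZ$ in the second.
Start with two objects and a pairing $e:y\ot x\to\1$. The pairing makes
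$\hom(\1,x\ot y)$ a non-unital monoid, and we freely adjoin a homomorphism $\varphi$
from $M$ to this monoid. In the resulting category $\cK_M$, maps out of the unit are given
by an explicit formula in terms of strings of beads labelled by $M$.

The two snake composites of $e$ and $\varphi(0)$ are idempotent. We can therefore force
them to be identities just by inverting them, and doing so yields the corepresenting
category. Mapping spaces in a localisation are usually hard to compute. Here, however,
a snake composite acts on $\hom_{\cK_M}(\1,-)$ by adding a bead labelled $0$ to the end of
a string, and this is homotopic to the identity. So the localisation leaves the scalars
unchanged.

\subsection*{Relation to earlier work}

The $1$-categorical picture goes back to Kelly and Laplaza \cite{KL80}.
The proof in \cite{Ste21}, which extends the method of \cite{TV15}, builds two bordism
categories as complete Segal spaces and computes moduli spaces of closed $1$-manifolds.
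It takes the universal properties of these categories as input. For $\TT^r_\infty$ this is
the one-dimensional cobordism hypothesis \cite{Lur09,Har12}. For $\TT_\infty$ it is the
version with singularities, which is treated there as a conjecture.

Ramzi \cite{Ram26} has since described free rigid commutative algebras in symmetric
monoidal $(\infty,2)$-categories. He shows that their scalars are free on the circle orbits
of a dimension, which generalises the formula needed here. His proof starts from the
cobordism hypothesis. He also reports earlier work of Barkan and Steinebrunner that
describes the free category with duals on any $\infty$-category from scratch. We know
that work only through his account. We claim no priority for the statement, nor for its
unconditional validity.

The closest relative of our argument is Harpaz's proof \cite{Har12} of the cobordism
hypothesis, which follows Lurie's outline \cite{Lur09}. From it we take the category
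generated by a pairing, the lax monoidal functor $\hom(\1,-)$ on it, the non-unital
algebra $x\ot y$, and the use of operadic Kan extension and cyclic categories to account
for circles. Harpaz studies the functor $\hom(\1,-)$ of the bordism category, and then
recovers categories from such functors by means of his theory of quasi-unital
$\infty$-categories \cite{Har15}. We replace both the bordism category and this
reconstruction by the localisation argument above, which treats endomorphisms and
automorphisms together. The results we quote are general facts about Day convolution,
modules, free algebras, localisations and cyclic sets, and they are stated where they
are used.

\subsection*{Notation}

We write $\Spc$ for the $\infty$-category of spaces and $\Catit$ for that of small
symmetric monoidal $\infty$-categories. The homotopy category of $\cC$ is $h_1\cC$ and
its classifying space is $\|\cC\|$. We put $h^u=\hom(u,-)$. A \emph{lax functor} is a lax
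symmetric monoidal functor, and a \emph{monoid} is an $E_1$-algebra in $\Spc$. The circle
group is $\IT$. Throughout, $M$ is one of the additive monoids $\IN$ and $\IZ$.

\subsection*{Structure of the paper}

Section 2 collects the categorical tools. In section 3 we construct the universal
category, prove its universal property and describe its maps out of the unit.
In section 4 we evaluate the resulting space of scalars and deduce theorem \ref{thm:A}.

\section{Adjoining and inverting morphisms}

\subsection{Adjoining morphisms out of the unit}

\begin{nrem}\label{nrem:day}
We use two standard facts.
\begin{itemize}
\item[(a)] For $\cD\in\Catit$, Day convolution makes $\Fun(\cD,\Spc)$ presentably symmetric
monoidal, and its commutative algebras are the lax functors $\cD\to\Spc$. The Yoneda
embedding $\cD^\op\to\Fun(\cD,\Spc)$ is the universal symmetric monoidal functor from
$\cD^\op$ to a presentably symmetric monoidal $\infty$-category
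\cite[\S2.2.6, \S4.8.1]{HA}.
\item[(b)] For $\mathtt{V}$ presentably symmetric monoidal, $A\mapsto\Mod_A(\mathtt{V})$ is a
fully faithful functor from commutative algebras in $\mathtt{V}$ to presentably symmetric
monoidal $\infty$-categories under $\mathtt{V}$. Its right adjoint sends
$L:\mathtt{V}\to\mathtt{W}$ to $L^R(\1)$, where $L^R$ is right adjoint to $L$
\cite[\S4.8.5, in particular 4.8.5.21]{HA}.
\end{itemize}
For a symmetric monoidal functor $F:\cD\to\cC$ let $\Gamma_F$ be the lax functor
$\hom_\cC(\1,F(-))$.
\end{nrem}

The next lemma is the familiar Kleisli construction.

\begin{lem}\label{lem:adjoin}
For every lax functor $A:\cD\to\Spc$ there is an essentially surjective symmetric monoidal
functor $j:\cD\to\cD[A]$, natural in $A$, with the following properties.
\begin{enumerate}
\item We have $\Gamma_j\simeq A$ as lax functors. More generally
$\hom_{\cD[A]}(jv,ju)\simeq(A\ot h^v)(u)$, and the point given by $a\in A(w)$ and
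$\beta:w\ot v\to u$ corresponds to $j(\beta)\circ(a\ot\id_{jv})$.
\item Applying $\Gamma$ identifies the space of symmetric monoidal extensions of
$F:\cD\to\cC$ along $j$ with the space of maps of lax functors $A\to\Gamma_F$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\cD[A]^\op\subset\Mod_A(\Fun(\cD,\Spc))$ be the full symmetric monoidal subcategory on
the free modules $ju=A\ot h^u$. The module $ju$ corepresents evaluation at $u$, which
gives (1). These evaluations preserve colimits and are jointly conservative. Hence
$\Mod_A(\Fun(\cD,\Spc))\simeq\Fun(\cD[A],\Spc)$ by \cite[5.1.6.11]{HTT}, and this equivalence
is symmetric monoidal by (a).

Now apply (b) to the left Kan extension $F_!:\Fun(\cD,\Spc)\to\Fun(\cC,\Spc)$, whose right
adjoint sends the unit to $\Gamma_F$. Together with (a), this shows that maps
$A\to\Gamma_F$ are the same as symmetric monoidal functors $\cD[A]^\op\to\Fun(\cC,\Spc)$
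extending $u\mapsto h^{Fu}$. Any such functor lands in $\cC^\op$, because $j$ is essentially
surjective.
\end{proof}

\subsection{Localisations and units}

\begin{nrem}\label{nrem:loc}
Let $\ell:\cD\to\cD[W^{-1}]$ be the localisation at a set of morphisms $W$. Restriction
$\ell^*$ identifies $\Fun(\cD[W^{-1}],\Spc)$ with the functors $\cD\to\Spc$ that invert $W$,
which we call \emph{local}. Its left adjoint $\ell_!$ sends $h^u$ to $h^{\ell u}$. In
particular:
\begin{center}
\emph{if $h^u$ is local, then $\hom(u,v)\to\hom(\ell u,\ell v)$ is an equivalence for all $v$.}
\end{center}
If $\cD$ is symmetric monoidal and $W$ is closed under tensoring with objects, then $\ell$
is also the universal symmetric monoidal functor inverting $W$ \cite[4.1.7.4]{HA}.
\end{nrem}

We will need a special case of Lurie's theorem on quasi-unital algebras
\cite[\S5.4.3]{HA}. It has a quick proof by localisation.

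\begin{lem}\label{lem:unit}
Let $R$ be a non-unital monoid such that $\pi_0R$ has a unit $[c]$, and such that left and
right multiplication by $c$ are equivalences $R\to R$. Consider the space of non-unital maps
$\varphi:M\to R$ with $[\varphi(0)]=[c]$. Then $\varphi\mapsto\varphi(1)$ identifies this
space with $R$ if $M=\IN$, and with the invertible components of $R$ if $M=\IZ$.
\end{lem}
\begin{proof}
Let $R_+=R\amalg *$ be the free unital monoid on $R$, viewed as an $\infty$-category with one
object. Inverting $c$ gives a monoid $R_+[c^{-1}]$. We claim that the map of non-unital
monoids $R\to R_+[c^{-1}]$ is an equivalence.

Right multiplication by $c$ is an endomorphism of the corepresentable left $R_+$-space
$R_+$, and $\ell_!$ inverts it. It factors as $R_+\xrightarrow{r}R\xrightarrow{i}R_+$, and $ri$
is an equivalence by assumption. So $\ell_!(i)$ has both a left and a right inverse.
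Since $R$ is local we get $R\simeq\ell^*\ell_!R\simeq\ell^*\ell_!R_+=R_+[c^{-1}]$, as claimed.

We may therefore assume that $R$ is unital. Applied to $M$ and its unit $0$, the claim shows
that the map of unital monoids $M_+\to M$ is the localisation at the element $0$. Hence
unital maps $M\to R$ are the same as non-unital maps $\varphi$ for which $[\varphi(0)]$ is
invertible. As $[\varphi(0)]$ is idempotent, this condition says that $[\varphi(0)]=[c]$.
Finally, $\IN$ is the free monoid on a point and $\IZ$ is its localisation at the generator.
\end{proof}

\section{The universal endomorphism of a dualisable object}

\subsection{The category of pairings}

\begin{defn}
The objects of the $1$-category $\cP$ are finite sets whose elements carry a sign.
A morphism $u\to v$ is a sign-preserving injection $v\hookrightarrow u$, together with a
\emph{matching}: a bijection between the positive and the negative elements of
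$u\setminus v$. To compose, we compose the injections and take the union of the matchings.
The tensor product is disjoint union. We write $p$ and $q$ for the positive and the negative
point, and $\varepsilon:q\ot p\to\emptyset$ for the unique morphism.
\end{defn}

\begin{lem}\label{lem:P}
Evaluation at $(p,q,\varepsilon)$ identifies $\hom_{\Catit}(\cP,\cC)$ with the space of
triples $(x,y,e:y\ot x\to\1)$ in $\cC$.
\end{lem}
\begin{proof}
The groupoid $\cS$ of signed finite sets is the free symmetric monoidal $\infty$-category on
$p$ and $q$. Let $A=\coprod_n\big(h^{(q\ot p)^{\ot n}}\big)_{h\Sigma_n}$ be the free commutative
algebra on $h^{q\ot p}$ in $\Fun(\cS,\Spc)$. By lemma \ref{lem:adjoin}(2), $\cS[A]$ is freely
generated by $p$, $q$ and a morphism $\1\to q\ot p$. It therefore suffices to show that the
functor $\cS[A]\to\cP^\op$ classifying $\varepsilon$ is an equivalence. It is essentially
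surjective, and by lemma \ref{lem:adjoin}(1) its effect on mapping spaces is the map
\[
  \coprod_{n\ge0}\hom_\cS\big((q\ot p)^{\ot n}\ot v,\,u\big)_{h\Sigma_n}
  \longrightarrow\hom_\cP(u,v),
  \qquad \beta\longmapsto(\varepsilon^{\ot n}\ot\id_v)\circ\beta^{-1}.
\]
A bijection $\beta$ amounts to a morphism $u\to v$ in $\cP$ with a numbering of its $n$
matched pairs. The group $\Sigma_n$ acts freely and transitively on the numberings, so the
map is an equivalence.
\end{proof}

\begin{nrem}
The object $m=p\ot q$ is a non-unital associative algebra in the $1$-category $\cP$, with
product $\id_p\ot\varepsilon\ot\id_q$. So $A(m)$ is a non-unital monoid for every lax functor
$A:\cP\to\Spc$. In particular, each triple $(x,y,e)$ in $\cC$ makes $R=\hom_\cC(\1,x\ot y)$ a
non-unital monoid, with $a\cdot b=(\id_x\ot e\ot\id_y)\circ(a\ot b)$.
The \emph{snake composites} of $a\in R$ are
\[
  z_a=(\id_x\ot e)\circ(a\ot\id_x):x\to x
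  \quad\text{and}\quad
  z'_a=(e\ot\id_y)\circ(\id_y\ot a):y\to y .
\]
The interchange law gives homotopies, natural in $a$ and $b$,
\begin{equation}\label{eq:z}
  a\cdot b\simeq(z_a\ot\id_y)\circ b\simeq(\id_x\ot z'_b)\circ a,\qquad
  z_{a\cdot b}\simeq z_a\circ z_b,\qquad z'_{a\cdot b}\simeq z'_b\circ z'_a .
\end{equation}
\end{nrem}

\subsection{Strings of beads}

\begin{defn}
For $u\in\cP$ we define a $1$-category $G_M(u)$. An object $(I,a,\gamma)$ consists of a finite
set $I$, labels $a\in M^I$, and a morphism $\gamma:m^{\ot I}\to u$ in $\cP$. A morphism
$(I,a,\gamma)\to(J,b,\delta)$ is a surjection $g:I\to J$ with a linear order on each fibre,
such that $b_k=\sum_{g(i)=k}a_i$ and $\gamma=\delta\circ g_*$. Here
$g_*:m^{\ot I}\to m^{\ot J}$ multiplies along the fibres.
\end{defn}

Think of each $i\in I$ as a bead with a positive end, a negative end and a label $a_i$.
The matching in $\gamma$ joins the beads into open strings and closed necklaces, and the
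injection in $\gamma$ names the loose ends by the elements of $u$. A morphism fuses runs of
consecutive beads and adds their labels.

\begin{nrem}\label{nrem:kan}
The functor $A\mapsto A(m)$ from lax functors to non-unital monoids is restriction along a
map from the non-unital associative operad to $\cP$. It has a left adjoint, the operadic
left Kan extension \cite[\S3.1.3, in particular 3.1.3.5]{HA}. Its value $A_M$ on $M$ is
given by a colimit over active morphisms:
\[
  A_M(u)\simeq\colim_{\gamma:\,m^{\ot I}\to u}M^I\simeq\|G_M(u)\|.
\]
The second equivalence holds because $G_M(u)$ is the category of elements of the
set-valued diagram $(I,\gamma)\mapsto M^I$. If $\varphi:M\to A_M(m)$ denotes the unit of the
adjunction, then the colimit cocone sends $(I,a,\gamma)$ to
$\gamma_*\big(\prod_i\varphi(a_i)\big)$, where the product is formed using the lax structure.
Thus morphisms of $\cP$ act on $\|G_M(-)\|$ by composition with $\gamma$, and the lax
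structure is induced by disjoint union.
\end{nrem}

\begin{construction}\label{con:U}
Put $\cK_M=\cP[A_M]$. By lemmas \ref{lem:adjoin} and \ref{lem:P}, the space
$\hom_{\Catit}(\cK_M,\cC)$ is the space of tuples
\[
  \big(x,\ y,\ e:y\ot x\to\1,\ \varphi:M\to\hom_\cC(\1,x\ot y)\big)
\]
in which $\varphi$ is a map of non-unital monoids. We use the same letters for the universal
tuple in $\cK_M$. Let $W$ consist of the morphisms $z_{\varphi(0)}\ot\id_u$ and
$z'_{\varphi(0)}\ot\id_u$ for all objects $u$, and define
\[
  \cU_M=\cK_M[W^{-1}],\qquad f=z_{\varphi(1)}:x\to x .
\]
The inclusion $\IN\subset\IZ$ induces a symmetric monoidal functor $\cU_\IN\to\cU_\IZ$ that
preserves $(x,f)$.
\end{construction}

The following observation is the heart of the proof.

\begin{proposition}\label{prop:local}
The map $\|G_M(u)\|\simeq\hom_{\cK_M}(\1,u)\to\hom_{\cU_M}(\1,u)$ is an equivalence for
every $u\in\cP$.
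\end{proposition}
\begin{proof}
By \ref{nrem:loc} it is enough to show that $\hom_{\cK_M}(\1,-)$ is local. By the interchange
law, composition with $z_{\varphi(0)}\ot\id_u$ is the map
\[
  \hom(\1,x\ot u)\to\hom(\1,x\ot u),\qquad
  b\mapsto(\id_x\ot e\ot\id_u)\circ(\varphi(0)\ot b).
\]
By lemma \ref{lem:adjoin}(1) and \ref{nrem:kan}, this map is induced by the endofunctor $s$
of $G_M(p\ot u)$ that attaches a new bead, labelled $0$, to the loose end named $p$.
Fusing the new bead with its neighbour gives a morphism $s(I,a,\gamma)\to(I,a,\gamma)$.
These morphisms are natural: for a morphism $g$, both ways around the naturality square
perform $g$ and place the new bead first in the run that contains the loose end $p$.
So we have a natural transformation $s\Rightarrow\id$, and $\|s\|$ is homotopic to the
identity. For $z'_{\varphi(0)}$ the argument is the same, with the new bead attached to a
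negative end.
\end{proof}

\subsection{The universal property}

\begin{proposition}\label{prop:univ}
Evaluation at $(x,f)$ gives natural equivalences
\[
  \hom_{\Catit}(\cU_\IN,\cC)\simeq\Efd(\cC)
  \quad\text{and}\quad
  \hom_{\Catit}(\cU_\IZ,\cC)\simeq\Afd(\cC).
\]
\end{proposition}
\begin{proof}
The space $\hom_{\Catit}(\cU_M,\cC)$ consists of those tuples $(x,y,e,\varphi)$ for which
$z_{\varphi(0)}$ and $z'_{\varphi(0)}$ are invertible. By \eqref{eq:z} these two morphisms are
idempotent in $h_1\cC$, so they are invertible exactly when they are identities in $h_1\cC$.
The condition therefore says that $e$ and $\varphi(0)$ are the evaluation and the
coevaluation of a duality. In particular $x$ is dualisable and
$z_{\varphi(k)}=z_{\varphi(1)}^k$ in $h_1\cC$, with $z_{\varphi(1)}$ invertible if $M=\IZ$.
So evaluation at $(x,f)$ is a map to $\Efd(\cC)$ or $\Afd(\cC)$ respectively. It lies over
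the space of dualisable objects, and we compare the fibres over a given $x$.

The pairs $(y,e)$ in which $e$ is the evaluation of a duality are the representations of
the representable presheaf $\hom_\cC(-\ot x,\1)$. They form a contractible space. Fix one of
them, let $c$ be its coevaluation, and put $R=\hom_\cC(\1,x\ot y)$. What remains is the map
\[
  \{\varphi:M\to R \mid [\varphi(0)]=[c]\}
  \xrightarrow{\ \varphi\mapsto\varphi(1)\ } R
  \xrightarrow{\ a\mapsto z_a\ } \hom_\cC(x,x).
\]
The second arrow is an equivalence by duality, and it is multiplicative on $\pi_0$ by
\eqref{eq:z}. Also by \eqref{eq:z}, left and right multiplication by $c$ are homotopic to
the identity of $R$. So lemma \ref{lem:unit} applies to the first arrow. The composite is
an equivalence for $M=\IN$, and an equivalence onto the automorphisms of $x$ for $M=\IZ$.
\end{proof}

\section{The classification}

\subsection{Applying the Yoneda lemma}

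Let $N_M\subset G_M(\emptyset)$ be the full subcategory on the objects that consist of a
single necklace.

\begin{cor}\label{cor:yoneda}
There are equivalences
\[
  \TT_\infty\simeq\Sc(\cU_\IN)\simeq\Free(\|N_\IN\|)
  \quad\text{and}\quad
  \TT^r_\infty\simeq\Sc(\cU_\IZ)\simeq\Free(\|N_\IZ\|),
\]
under which the restriction $\TT_\infty\to\TT^r_\infty$ is induced by $\IN\subset\IZ$.
\end{cor}
\begin{proof}
In each case the first equivalence is the Yoneda lemma together with proposition
\ref{prop:univ}. The functor $\cU_\IN\to\cU_\IZ$ preserves $(x,f)$, so it corepresents the
inclusion $\Afd\subset\Efd$.

By proposition \ref{prop:local} we have $\Sc(\cU_M)\simeq\|G_M(\emptyset)\|$, naturally in $M$.
An object of $G_M(\emptyset)$ has no loose ends and hence is a disjoint union of necklaces.
A morphism consists of a bijection between the sets of necklaces and one morphism of $N_M$
for each necklace. Thus $G_M(\emptyset)\simeq\coprod_n(N_M)^n_{h\Sigma_n}$, and $\|{-}\|$
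preserves colimits and finite products.
\end{proof}

\subsection{The homotopy type of the category of necklaces}

It remains to carry out a classical computation, that of the cyclic bar constructions of
$\IN$ and $\IZ$. We include it in a form that makes the map between them visible.

\begin{nrem}\label{nrem:cyclic}
The objects of Connes' category $\Lambda$ are the non-empty cyclically ordered finite sets.
A morphism $U\to V$ is a map with a linear order on each fibre, such that concatenating the
fibres around $V$ gives the cyclic order of $U$. The geometric realisation $|X|$ of a cyclic
set $X$ carries a natural $\IT$-action, and the colimit of $X$ in $\Spc$ is naturally
equivalent to $|X|_{h\IT}$. The cyclic set $C=\hom_\Lambda(-,*)$ realises to $\IT$ with the
translation action. For these facts see \cite[\S5]{FL91} and \cite[\S7.1]{Lod92}.

Let $M[C]$ be the cyclic set of formal $M$-linear combinations of elements of $C$. Its
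realisation is the space $M[\IT]$ of finite sums $\sum a_i[\zeta_i]$ with $a_i\in M$ and
$\zeta_i\in\IT$ \cite{McC69}.
\end{nrem}

\begin{lem}\label{lem:cyclic}
There is an equivalence $\|N_M\|\simeq M[\IT]_{h\IT}$, natural in $M$.
\end{lem}
\begin{proof}
The gaps between the beads of a necklace form an object $V\in\Lambda$, and fusing beads
deletes gaps. An element of $C(V)$ is a place at which to cut $V$ open, that is, a bead.
So $N_M$ is the category of elements of the restriction of $M[C]$ to
$\Lambda_\inj^\op$, where $\Lambda_\inj\subset\Lambda$ is the subcategory of injections.
Hence $\|N_M\|$ is the colimit of this restriction, and by \ref{nrem:cyclic} we only need
to see that $\Lambda_\inj^\op\to\Lambda^\op$ is cofinal.

By Quillen's Theorem A \cite[4.1.3.1]{HTT}, this means that
$\Lambda_\inj\times_\Lambda\Lambda_{/V}$ is weakly contractible for each $V$. This is the
category of families $(U_v)_{v\in V}$ of finite linearly ordered sets, not all empty, and
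order-preserving injections. Choose $v_0\in V$. The endofunctor that adds a new minimum to
$U_{v_0}$ receives natural transformations from the identity and from a constant functor,
so the category is weakly contractible.
\end{proof}

\begin{lem}\label{lem:compute}
There are equivalences
\[
  \|N_\IN\|\simeq BS^1\amalg\coprod_{k\ge1}B\IZ/k
  \quad\text{and}\quad
  \|N_\IZ\|\simeq(S^1\times BS^1)\amalg\coprod_{k\ne0}B\IZ/k ,
\]
where the $k$-th summand consists of the necklaces whose labels add up to $k$. The map
between them is $\{1\}\times BS^1\subset S^1\times BS^1$ for $k=0$ and the identity for
$k\ge1$.
\end{lem}
\begin{proof}
Let $M[\IT]_k$ be the subspace on which $\sum a_i=k$, and let $\IT(k)$ be the circle with the
action $\lambda.\zeta=\lambda^k\zeta$. The maps
\[
  \pi:M[\IT]_k\to\IT(k),\qquad \sum a_i[\zeta_i]\mapsto\prod\zeta_i^{a_i}
\]
are equivariant and compatible with $\IN\subset\IZ$. The space $\IN[\IT]_0$ is a point, and
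$\pi$ sends it to $1$. We claim that $\pi$ is a weak equivalence in all other cases.

For $M=\IZ$, the Dold--Thom theorem gives $\pi_*\IZ[\IT]\cong H_*(\IT)$, so $\IZ[\IT]_k$ is a
$K(\IZ,1)$. The map $\pi$ has the section $\zeta\mapsto[\zeta]+(k-1)[1]$, so it is surjective,
and hence bijective, on fundamental groups.

For $M=\IN$ and $k\ge1$ the claim is due to Morton \cite{Mor67}. Identify $\IT$ with
$\IR/\IZ$. The symmetric power $\IN[\IT]_k$ is the quotient of the convex set
$\{r_1\le\dots\le r_k\le r_1+1\}\subset\IR^k$ by the free $\IZ$-action generated by
$(r_1,\dots,r_k)\mapsto(r_2,\dots,r_k,r_1+1)$. The map $\pi$ is covered by the
$\IZ$-equivariant map $\sum r_i$ to $\IR$, and so it is an equivalence.

Now take homotopy orbits and use lemma \ref{lem:cyclic}. For $k\ne0$ the action on $\IT(k)$
is transitive with stabiliser $\IZ/k$, which gives $B\IZ/k$. The actions on $\IT(0)$ and on
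the point are trivial, which gives $S^1\times BS^1$ and $BS^1$.
\end{proof}

\subsection{Proof of theorem \ref{thm:A}}\label{sec:proof}

\begin{proof}
Corollary \ref{cor:yoneda} and lemma \ref{lem:compute} provide the top face of the cube,
including the description of the map between the free algebras.

The functor $h_1$ is left adjoint to the inclusion of symmetric monoidal $1$-categories.
So proposition \ref{prop:univ} shows that $h_1\cU_\IN$ and $h_1\cU_\IZ$ corepresent
$\pi_0\Efd$ and $\pi_0\Afd$ on the category of symmetric monoidal $1$-categories and
isomorphism classes of functors. By the ordinary Yoneda lemma, evaluation at $(x,f)$ gives
isomorphisms of monoids
\[
  \TT\cong\Sc(h_1\cU_\IN)=\pi_0\Sc(\cU_\IN)
  \quad\text{and}\quad
  \TT^r\cong\Sc(h_1\cU_\IZ)=\pi_0\Sc(\cU_\IZ).
\]
Naturality of a tracelike transformation along $\cU_M\to h_1\cU_M$ identifies
$\TT_\infty\to\TT$ and $\TT^r_\infty\to\TT^r$ with the projections
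$\Sc(\cU_M)\to\pi_0\Sc(\cU_M)$. The bottom face of the cube is thus obtained by applying
$\pi_0$ to the top face. In particular the cube commutes, and the vertical maps are
bijective on components.

Disjoint union of necklaces corresponds to the tensor product of scalars, which agrees with
their composition. Hence $\pi_0\Sc(\cU_M)$ is the free commutative monoid on
$\pi_0\|N_M\|=\{t^k\mid k\in M\}$. The generator $t^k$ is represented by the necklace with
a single bead labelled $k$. By \ref{nrem:kan} and \eqref{eq:z}, the corresponding scalar in
$h_1\cU_M$ is
\[
  e\circ\mathrm{swap}\circ\varphi(k)
  = e\circ\mathrm{swap}\circ(f^k\ot\id_y)\circ\varphi(0)=\Tr(f^k).
\]
So $\Theta^{k_1,\dots,k_n}$ corresponds to $t^{k_1}+\dots+t^{k_n}$.
\end{proof}

\begin{thebibliography}{McC69}

\bibitem[FL91]{FL91}
Z.~Fiedorowicz and J.-L.~Loday,
\emph{Crossed simplicial groups and their associated homology},
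Trans. Amer. Math. Soc. 326 (1991).

\bibitem[Har12]{Har12}
Y.~Harpaz, \emph{The cobordism hypothesis in dimension 1}, arXiv:1210.0229.

\bibitem[Har15]{Har15}
Y.~Harpaz, \emph{Quasi-unital $\infty$-categories}, Algebr. Geom. Topol. 15 (2015).

\bibitem[KL80]{KL80}
G.~M.~Kelly and M.~L.~Laplaza, \emph{Coherence for compact closed categories},
J. Pure Appl. Algebra 19 (1980).

\bibitem[Lod92]{Lod92}
J.-L.~Loday, \emph{Cyclic homology}, Grundlehren Math. Wiss. 301, Springer, 1992.

\bibitem[HA]{HA}
J.~Lurie, \emph{Higher algebra}, version of September 2017.

\bibitem[HTT]{HTT}
J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton, 2009.

\bibitem[Lur09]{Lur09}
J.~Lurie, \emph{On the classification of topological field theories},
Current Developments in Mathematics 2008, International Press, 2009.

\bibitem[McC69]{McC69}
M.~C.~McCord, \emph{Classifying spaces and infinite symmetric products},
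Trans. Amer. Math. Soc. 146 (1969).

\bibitem[Mor67]{Mor67}
H.~R.~Morton, \emph{Symmetric products of the circle},
Proc. Cambridge Philos. Soc. 63 (1967).

\bibitem[Ram26]{Ram26}
M.~Ramzi, \emph{Free rigid commutative algebras}, arXiv:2604.01854.

\bibitem[Ste21]{Ste21}
J.~Steinebrunner, \emph{The space of traces in symmetric monoidal infinity categories},
Q. J. Math. 72 (2021), arXiv:1811.11654.

\bibitem[TV15]{TV15}
B.~To\"en and G.~Vezzosi,
\emph{Caract\`eres de Chern, traces \'equivariantes et g\'eom\'etrie alg\'ebrique d\'eriv\'ee},
Selecta Math. 21 (2015).

\end{thebibliography}

\end{document}
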